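\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Sym}{Sym}

\title{The complex projective plane is a compact ball quotient\\ in infinitely many ways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The plane $\PP^2$ is known to be a ball quotient $\BB^2/\Gamma$ in exactly two ways if the branch curves must be smooth and pairwise normal-crossing. We show that allowing singular components, ordinary cusps and tacnodes adds exactly one structure, provided that no two non-linear branches of weight 2 are tangent. We then show that, with no hypothesis on the singularities, there are infinitely many structures with $\Gamma$ cocompact. They are covers of a tricuspidal quartic with eight tangent lines. In particular, there are Miyaoka--Kobayashi curves of degree 12 and of arbitrarily large degree. The only ones known before were sextics.
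\end{abstract}

\section{Introduction}

The projective line is a quotient of the unit disc in infinitely many ways, and the possible branch indices have been known since Poincar\'e. In dimension 2 the problem is the following.
\begin{quote}\itshape
Describe the branch divisors $D=\sum_i(1-\frac1{b_i})D_i$ of all quotient maps $\BB^2\to\BB^2/\Gamma\cong\PP^2$.
\end{quote}
Such a $D$ is a \emph{ball quotient divisor}, the integer $b_i$ is the \emph{weight} of $D_i$, and the \emph{degree} of $D$ is $\sum_i\deg D_i$. Here $\PP^2$ is the quotient itself and not a compactification of it, so the lattice $\Gamma$ is always cocompact.

The recent paper \cite{P2} solves this problem when the $D_i$ are smooth and pairwise normal-crossing, finds exactly two solutions, and asks for a classification without that hypothesis. We enlarge the range of the classification, and we show that the unrestricted problem has infinitely many solutions.

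\paragraph{Four examples.}
The first two divisors below are those of \cite{P2}. The third was found by Holzapfel--Vladov and Uluda\u g \cite{HV,Ul}.
\begin{itemize}
\item $D_Q$ is the complete quadrilateral $XYZ(X-Y)(X-Z)(Y-Z)=0$, with weight 3 on $X,Y,Z$ and weight 2 on the other lines.
\item $D_H$ is the dual Hesse arrangement $(X^3-Y^3)(X^3-Z^3)(Y^3-Z^3)=0$, with all weights 2.
\item $D_U$ is a smooth conic of weight 3 with three tangent lines of weights $3,4,4$.
\item $D_T$ is the curve of degree 12, with all weights 2, given in affine coordinates by
\begin{equation}\label{eq:DT}
(u^2v^2-4u^3-4v^3+18uv-27)\prod_{\zeta^8=1}(\zeta^3-u\zeta^2+v\zeta-1)=0 .
\end{equation}
It consists of a tricuspidal quartic and eight of its tangent lines.
\end{itemize}

The main results are the following two theorems.

\begin{theorem}\label{thm:class}
Let $D$ be an orbifold divisor on $\PP^2$ whose singular points are nodes, ordinary cusps, tacnodes or ordinary triple points. Suppose that no tacnode has both of its branches on non-linear components of weight $2$. Then $D$ is a ball quotient divisor if and only if it is projectively equivalent to $D_Q$, $D_H$ or $D_U$.
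\end{theorem}

\begin{theorem}\label{thm:infinite}
There are infinitely many pairwise inequivalent ball quotient divisors on $\PP^2$. More precisely, $D_T$ is a ball quotient divisor, and for every positive integer $k$ that is even or a sum of two squares there is a ball quotient divisor of degree $6k+6$ with all weights $2$.
\end{theorem}

A reduced plane curve of even degree $d\ge6$ with only $ADE$ singularities is a \emph{Miyaoka--Kobayashi curve} if the orbifold obtained by giving it weight 2 satisfies $c_1^2=3c_2$. Equivalently, the double plane branched along it attains equality in Miyaoka's inequality. These curves were introduced by Hirzebruch and Ivinskis \cite{Hi}; see \cite{DP1}. Dimca and Pokora \cite{DP2} recently proved that there are none of degree 8, and they record that the only known examples are three types of sextics. Reflection group singularities with all weights 2 are $ADE$ singularities, so Theorem~\ref{thm:infinite} settles the question of existence beyond degree 6.

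\begin{corollary}
Miyaoka--Kobayashi curves exist in degree $6k+6$ whenever $k\ge1$ is even or a sum of two squares. In particular, they exist in degree $12$ and in every degree congruent to $6$ modulo $12$.
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The hypothesis of \cite{P2} forces all singular points to be nodes or ordinary triple points, so Theorem~\ref{thm:class} contains the main theorem of that paper. It assumes neither smoothness nor transversality of the components, and it accounts for $D_U$, which is singled out in \cite{P2} as beyond the methods used there.
\item The condition on tacnodes cannot be dropped, even when all components are smooth. Proposition~\ref{prop:smooth} gives a ball quotient divisor made of three conics and six lines, with only nodes, tacnodes and ordinary triple points.
\end{enumerate}
\end{remarks}

\paragraph{Methods.}
For Theorem~\ref{thm:class} we start, as in \cite{P2}, from the proportionality theorems of Hirzebruch and Enoki. We rewrite them in terms of the class of each branch curve and its number of flexes. A suitable linear combination then shows that $D$ is either a line arrangement or contains a conic of weight 3 tangent to every other component. The first case is \cite{P2}, and the second leads to $D_U$.

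For Theorem~\ref{thm:infinite} we check $D_T$ with the uniformization theorem of Kobayashi--Nakamura--Sakai. Six of its lines form a complete quadrilateral. With all weights 2, this quadrilateral is a Euclidean orbifold with infinitely many covers by $\PP^2$, and $D_T$ can be pulled back along each of them.

\paragraph{Historical context.}
The Euclidean orbifold structures on $\PP^2$ were classified by Kaneko--Tokunaga--Yoshida \cite{KTY}. The idea of lifting a ball quotient structure repeatedly along covers $\PP^2\to\PP^2$ is due to Uluda\u g \cite{Ul}, who also describes the covers of the quadrilateral used below. He obtains an infinite series from a conic and three tangent lines, all of weight 4. The points of tangency then have infinite local groups, so his lattices are not cocompact and $\PP^2$ is only a compactification of the quotient. What is new here is a cocompact example to which the idea applies. Symmetric squares of maps of $\PP^1$ are a standard device in complex dynamics, usually credited to Ueda. Proportionality-type constraints and dual curves are also used, in weight 2, in \cite{DP2}.

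\paragraph{Future directions.}
We do not obtain a list of all ball quotient divisors. The examples in Theorem~\ref{thm:infinite} all cover $D_T$, and we do not know whether infinitely many commensurability classes occur. We also do not know whether there are infinitely many examples with smooth components, or whether there are Miyaoka--Kobayashi curves of degree 10 or 24.

\paragraph{Structure of paper.}
Section~\ref{sec:background} recalls uniformization, the Pl\"ucker formulas and orbifold covers. Section~\ref{sec:numerical} derives the numerical constraints. Sections~\ref{sec:class} and~\ref{sec:infinite} prove Theorems~\ref{thm:class} and~\ref{thm:infinite}. Section~\ref{sec:infinite} depends only on Section~\ref{sec:background}.

\section{Background}\label{sec:background}

\subsection{Orbifolds and uniformization}

A divisor $D=\sum_i\beta_iD_i$ on $\PP^2$, with $\beta_i=1-1/b_i$ and $b_i\in\ZZ_{\ge2}$, is an \emph{orbifold divisor} if near each point $x$ it is the branch divisor of $\CC^2\to\CC^2/\Gamma_x$ for a finite complex reflection group $\Gamma_x$. Every ball quotient divisor is an orbifold divisor. The possible singularities and groups are given by the Shephard--Todd classification \cite{ST} and are tabulated in \cite[\S2.3]{P2}. Write $d_i=\deg D_i$, let $e(\cdot)$ denote the Euler characteristic, and put
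\begin{align*}
\delta(D)&=\deg(K_{\PP^2}+D)=-3+\sum_i\beta_id_i,\qquad c_1^2(D)=\delta(D)^2,\\
c_2(D)&=3-\sum_i\beta_i\,e(D_i\setminus D_\sing)-\sum_{x\in D_\sing}\Big(1-\frac1{|\Gamma_x|}\Big).
\end{align*}
We use the following two results in the form stated in \cite[\S3.2]{P2}.

\begin{theorem}[Hirzebruch; Kobayashi--Nakamura--Sakai \cite{KNS}]\label{thm:KNS}
An orbifold divisor $D$ on $\PP^2$ is a ball quotient divisor if and only if $\delta(D)>0$ and $c_1^2(D)=3c_2(D)$.
\end{theorem}

\begin{theorem}[Enoki {\cite[B.1.I]{BHH}}]\label{thm:enoki}
A smooth totally geodesic curve $\tilde C$ on a compact torsion-free ball quotient surface $Y$ satisfies $e(\tilde C)=2\tilde C^2$. By adjunction, $K_Y\cdot\tilde C=-\frac32e(\tilde C)$.
\end{theorem}

\subsection{The Pl\"ucker formulas}

Let $C$ be an irreducible plane curve whose singular points are of the four kinds in Theorem~\ref{thm:class}. Let $d$ be its degree, $g$ its geometric genus and $\kappa$ its number of cusps. Let $\nu$ be the sum of the intersection numbers of all unordered pairs of distinct branches of $C$. The \emph{class} of $C$ is
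\begin{equation}\label{eq:class}
d^*=2g-2+2d-\kappa=d(d-1)-3\kappa-2\nu .
\end{equation}
It is 0 for a line and is the degree of the dual curve otherwise. Thus $d^*=2$ for a conic, and $d^*\ge3$ when $d\ge3$. For $d\ge2$, the number of flexes counted with multiplicity is
\begin{equation}\label{eq:flex}
\iota=\kappa+3d^*-3d\ \ge\ 0 .
\end{equation}

\subsection{Orbifold covers}

Give weight 1 to every curve outside the support of a divisor. Let $f:\PP^2\to\PP^2$ be a finite map, and let $e_R$ be its ramification index along an irreducible curve $R$. We call $f:(\PP^2,D')\to(\PP^2,D)$ a \emph{cover} if, for every $R$,
\begin{equation}\label{eq:cover}
e_R\cdot(\text{weight of $R$ in $D'$})=\text{weight of $f(R)$ in $D$}.
\end{equation}
If $e_R$ divides the weight of $f(R)$ for every $R$, then \eqref{eq:cover} defines $D'$, which we call the \emph{lift} of $D$. The ramification formula gives $K_{\PP^2}+D'=f^*(K_{\PP^2}+D)$. So if $f$ is given by forms of degree $k$, then
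\begin{equation}\label{eq:delta}
\delta(D')=k\,\delta(D).
\end{equation}
If all weights of $D$ are 2, then so are all weights of $D'$. The following lemma is standard.

\begin{lemma}\label{lem:cover}
The lift of a ball quotient divisor is a ball quotient divisor.
\end{lemma}

\begin{proof}
Let $\pi:\BB^2\to\PP^2$ be the quotient map by $\Gamma$, and let $W$ be the normalized fibre product of $\pi$ and $f$. The divisibility condition makes the finite map $W\to\BB^2$ unramified in codimension 1, hence unramified by purity of the branch locus. So $W$ is a disjoint union of $\deg f$ copies of $\BB^2$. We have $W/\Gamma=\PP^2$, the source of $f$, so $\Gamma$ permutes these copies transitively. If $\Gamma'$ is the stabilizer of one copy, then $\BB^2/\Gamma'=\PP^2$. The branch divisor of this quotient is $D'$ because ramification indices multiply.
\end{proof}

We write $f_2$ for the map $(X:Y:Z)\mapsto(X^2:Y^2:Z^2)$.

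\section{Numerical constraints on ball quotient divisors}\label{sec:numerical}

In this section $D$ is a ball quotient divisor with only nodes, ordinary cusps, tacnodes and ordinary triple points, and $\delta=\delta(D)>0$.

Let $p$ be a branch of $D$ at a singular point $x$. Let $b$ be its weight and put $\beta=\beta_p=1-1/b$. Primes will denote the same data for the other branches at $x$. The branch $p$ is the image of a $\Gamma_x$-orbit of $\rho$ mirrors. The stabilizer of one such mirror acts on it through a cyclic group of order
\[
m_p=\frac{|\Gamma_x|}{b\rho}.
\]
Here $|\Gamma_x|$ is the product of the degrees of the two basic invariants, and $b\rho$ is the degree of the invariant that defines $p$. Put $\chi_x=1$ if $x$ is a cusp and $\chi_x=0$ otherwise, and define
\begin{gather*}
J_p=\sum_{p'\ne p}\beta_{p'}\,(p\cdot p'),\qquad
\alpha_p=3\Big(1-\frac1{m_p}\Big)-2J_p+(3-6\beta_p)\chi_x,\\
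\theta_x=2-\frac2{|\Gamma_x|}-\sum_{p\text{ at }x}\beta_p\Big(1+\frac1{m_p}+\chi_x\Big).
\end{gather*}
Table~\ref{tab} lists the values. Since $m>0$ there, a triple point has weights $(2,2,c)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. A tacnode has weights $(2,c)$, $(3,3)$, $(3,4)$ or $(3,5)$, and a cusp has weight at most 5. Note that $\alpha_p>0$ at every node and triple point.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|c|c|c}
singularity & degrees of the basic invariants & $m_p$ & $\alpha_p$ & $\theta_x$\\\hline
node & $(b,b')$ & $b'$ & $\beta'$ & $0$\\
triple point & $(m,m)$, \ $\frac2m=\frac1b+\frac1{b'}+\frac1{b''}-1$ & $m$ & $\frac12(3\beta-\beta'-\beta'')$ & $0$\\
tacnode & $(m,2m)$, \ $\frac1m=\frac1b+\frac1{b'}-\frac12$ & $m$ & $3\beta-\beta'-\frac32$ & $\frac12(\beta+\beta')-\frac14$\\
cusp, $b=2,3,4,5$ & $(2m,3m)$, \ $\frac1m=\frac3b-\frac12$ & $m$ & $0,\frac12,\frac34,\frac9{10}$ & $\frac16,\frac14,\frac7{24},\frac{19}{60}$
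\end{tabular}
\caption{Singularity coefficients.}\label{tab}
\end{table}

\begin{proposition}\label{prop:numerical}
Let $C$ be a component of $D$ of weight $b$, and let $p$ run over the branches of $C$ at singular points of $D$. Then
\begin{align}
\delta d&=-3d+\beta(d+d^*+3\kappa)+\sum_pJ_p,\label{eq:bezout}\\
\sum_p\alpha_p&=2\beta d-(3-2\beta)d^* .\label{eq:alpha}
\end{align}
Moreover,
\begin{equation}\label{eq:theta}
\sum_i\beta_id_i^*=\sum_{x\in D_\sing}\theta_x .
\end{equation}
\end{proposition}

\begin{proof}
Expand $\delta d=(K_{\PP^2}+D)\cdot C$ by B\'ezout's theorem and substitute $d^2=d+d^*+3\kappa+2\nu$. The term $2\beta\nu$ and the intersections with the other components together make up $\sum_pJ_p$. This gives \eqref{eq:bezout}.

Let $Y$ be the quotient of $\BB^2$ by a torsion-free normal subgroup of finite index in $\Gamma$, and let $\tilde C\subset Y$ be an irreducible curve over $C$. It is a component of the fixed set of a reflection, so it is smooth and totally geodesic. It is a Galois cover of the normalization of $C$, say of degree $q$, with branching order $m_p$ at $p$ and no other branching. Since $K_Y$ is the pullback of $K_{\PP^2}+D$, we have $K_Y\cdot\tilde C=q\delta d$. Theorem~\ref{thm:enoki} and the Riemann--Hurwitz formula give
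\begin{equation}\label{eq:RH}
\frac23\,\delta d=2g-2+\sum_p\Big(1-\frac1{m_p}\Big).
\end{equation}
Substituting $2g-2=d^*-2d+\kappa$ and eliminating $\delta d$ by \eqref{eq:bezout} gives \eqref{eq:alpha}.

Finally, the definition of $c_2$ and \eqref{eq:RH} give, respectively,
\begin{align*}
c_2(D)&=3+\sum_i\beta_i(2g_i-2)+\sum_x\Big(\sum_{p\text{ at }x}\beta_p-1+\frac1{|\Gamma_x|}\Big),\\
\frac{\delta^2}3&=\frac\delta3\Big(\sum_i\beta_id_i-3\Big)
=\frac12\sum_i\beta_i(2g_i-2)+\frac12\sum_x\sum_{p\text{ at }x}\beta_p\Big(1-\frac1{m_p}\Big)-\delta .
\end{align*}
These are equal by Theorem~\ref{thm:KNS}. Using $\delta+3=\sum_i\beta_id_i$, we obtain
\[
\sum_i\beta_i(2g_i-2+2d_i)=\sum_x\Big(2-\frac2{|\Gamma_x|}-\sum_{p\text{ at }x}\beta_p\Big(1+\frac1{m_p}\Big)\Big).
\]
Subtracting $\sum_i\beta_i\kappa_i$ from both sides gives \eqref{eq:theta}.
\end{proof}

\section{Ball quotient divisors with simple tangencies and cusps}\label{sec:class}

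This section proves Theorem~\ref{thm:class}. Throughout, $D$ is a ball quotient divisor satisfying its hypotheses.

\medskip\noindent\emph{Proof outline.}\enspace
Proposition~\ref{prop:heavy} shows that components of weight at least 4 are lines. Proposition~\ref{prop:budget} absorbs the non-linear components of weight 2 into positive terms. If there is a non-linear component of weight 3, then Proposition~\ref{prop:conic} finds a conic tangent to the rest of $D$, and Proposition~\ref{prop:DU} identifies $D$ with $D_U$.

\medskip\noindent\emph{Notation.}\enspace
Let $\cU$ and $\cV$ be the sets of non-linear components of weight 3 and of weight 2 respectively. For a component $C$, let $P_C\ge0$ be the sum of $\alpha_p$ over its branches at nodes and triple points of $D$. Thus $P_C=0$ exactly when $C$ passes through no such point. In a sum over components, $d,d^*,\kappa,g$ refer to the summand.

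\begin{proposition}\label{prop:heavy}
Every component of weight $b\ge4$ is a line.
\end{proposition}

\begin{proof}
Suppose that $C$ has weight $b\ge4$ and degree $d\ge2$. By Table~\ref{tab}, every branch of $C$ has $\alpha_p>0$. By \eqref{eq:class}, $\kappa\ge2d-2-d^*$. We first use \eqref{eq:alpha} to show that $C$ is a conic.
\begin{itemize}
\item If $b=4$, then $\frac34\kappa\le\frac32(d-d^*)$. Hence $d^*\le2$.
\item If $b=5$, then $\frac9{10}\kappa\le\frac85d-\frac75d^*$. Hence $2d+5d^*\le18$, which fails for $d\ge3$.
\item If $b\ge6$, then the singular points of $C$ are $\nu$ nodes, and $2\beta\nu\le2\beta d-(3-2\beta)d^*$. By \eqref{eq:class} this says $\beta d(d-3)+3d^*/b\le0$. Hence $d=2$.
\end{itemize}
For a conic, \eqref{eq:alpha} and \eqref{eq:bezout} read
\[
\sum_p\alpha_p=2-\frac8b,\qquad \sum_pJ_p=2\delta+2+\frac4b>2+\frac4b .
\]
If $b=4$, the first sum is non-empty with positive terms and equals 0, which is absurd. If $b=5$, the table gives $\alpha_p\ge\frac7{40}J_p$, so $\sum\alpha_p>\frac{49}{100}>\frac25$. If $b\ge6$, it gives $\alpha_p\ge(1-\frac3b)J_p$, so $\sum\alpha_p>(1-\frac3b)(2+\frac4b)\ge2-\frac8b$. Each case is a contradiction.
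\end{proof}

Let $\Theta$ be the sum of $\theta_x$ over the tacnodes with no branch on $\cV$. Two lines are never tangent, so each such tacnode has one branch on $\cU$ and the other on $\cU$ or on a line. If the other branch has weight $b'$, then
\begin{equation}\label{eq:thetaU}
\theta_x=\frac1{12}+\frac{\beta'}2=\frac13,\ \frac5{12},\ \frac{11}{24},\ \frac{29}{60}\qquad\text{for } b'=2,3,4,5 .
\end{equation}

\begin{proposition}\label{prop:budget}
For $C\in\cV$ put $\epsilon_C=\frac12P_C+\frac16\iota_C$. Then $\epsilon_C>0$, and
\begin{equation}\label{eq:budget}
\sum_{C\in\cU}\Big(\frac23d^*-\frac\kappa4\Big)=\Theta+\sum_{C\in\cV}\epsilon_C .
\end{equation}
\end{proposition}

\begin{proof}
Let $C\in\cV$. A branch of $C$ at a tacnode has $\alpha_p=-\beta'$, and that tacnode has $\theta_x=\beta'/2$. Cusps of $C$ have $\alpha_p=0$. So \eqref{eq:alpha} becomes
\begin{equation}\label{eq:V}
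\sum_{\text{tacnodes on }C}\beta'=P_C+2d^*-d .
\end{equation}
By hypothesis, no tacnode has two branches on $\cV$. The cusps and tacnodes on $C$ therefore contribute
\[
\frac\kappa6+\frac12(P_C+2d^*-d)=\frac{d^*}2+\epsilon_C
\]
to the right side of \eqref{eq:theta}, and no point is counted for two members of $\cV$. Lines have class 0, and each cusp on $\cU$ has $\theta_x=\frac14$. So \eqref{eq:theta} reduces to \eqref{eq:budget}.

By \eqref{eq:flex}, $\epsilon_C\ge0$. If $P_C=0$, then \eqref{eq:V} gives $\sum_pJ_p=4d^*-2d$, and \eqref{eq:bezout} becomes $\delta d=\frac32\iota_C$. As $\delta>0$, this gives $\iota_C>0$. Hence $\epsilon_C>0$ in all cases.
\end{proof}

For $C\in\cU$, equation \eqref{eq:alpha} reads
\begin{equation}\label{eq:U}
P_C+\frac\kappa2-\sum_{\substack{\text{branches of }C\\\text{at tacnodes}}}\Big(\beta'-\frac12\Big)=\frac43d-\frac53d^* .
\end{equation}
The terms $\beta'-\frac12$ are $0,\frac16,\frac14,\frac3{10}$ for $b'=2,3,4,5$. The terms that make up $P_C$ are $\frac7{20}$ at a triple point of weights $(2,3,5)$, $\frac38$ at one of weights $(2,3,4)$, and at least $\frac5{12}$ otherwise. Define
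\[
s_C=\frac43d-\frac{17}{15}d^*-\frac7{10}\kappa=\frac75(1-g)-\frac d{15}-\frac{13}{30}d^* ,
\]
where the second equality follows from \eqref{eq:class}. Then $s_C=\frac25$ for a conic, and $s_C\le-\frac1{10}$ when $d\ge3$.

\begin{proposition}\label{prop:conic}
We have
\begin{equation}\label{eq:key}
\sum_{C\in\cU}P_C\le\sum_{C\in\cU}s_C .
\end{equation}
If $\cU$ is non-empty, then it contains a conic $Q$ that meets the rest of $D$ only in tacnodes.
\end{proposition}

\begin{proof}
Sum \eqref{eq:U} over $\cU$, and add $\frac45$ times the identity $\Theta+\sum\epsilon_C=\sum_\cU(\frac23d^*-\frac\kappa4)$. After moving the terms in $\kappa$ to the right, the right side is $\sum_\cU s_C$. The left side consists of $\sum_\cU P_C$, the non-negative term $\frac45\sum\epsilon_C$, and one term for each tacnode on $\cU$. By \eqref{eq:thetaU}, that term is
\begin{itemize}
\item $\frac45\cdot\frac5{12}-2\cdot\frac16=0$ if both branches are on $\cU$;
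\item $0$ if the other branch is on $\cV$;
\item $\frac45(\frac1{12}+\frac{\beta'}2)-(\beta'-\frac12)=\frac{17}{30}-\frac35\beta'>0$ if the other branch is on a line, since $\beta'\le\frac45$.
\end{itemize}
This proves \eqref{eq:key}.

Suppose that $\cU$ is non-empty. By \eqref{eq:key} and the values of $s_C$, it contains a conic, and some conic $Q\in\cU$ has $P_Q\le\frac25$. If $P_Q\neq0$, then $Q$ passes through exactly one node or triple point, and that point has a branch of weight 4 or 5. By Proposition~\ref{prop:heavy}, this branch lies on a line. The line crosses $Q$ transversally, so it does so at a second point, which is again a node or triple point. This contradiction shows that $P_Q=0$.
\end{proof}

\begin{proposition}\label{prop:DU}
If $\cU$ is non-empty, then $D$ is projectively equivalent to $D_U$.
\end{proposition}

\begin{proof}
Take $Q$ as in Proposition~\ref{prop:conic}. Any other component of degree $d$ meets $Q$ in $d$ tacnodes, and so has weight at most 5. Let $a_b$ be the total degree of the components of weight $b$ other than $Q$. Equation \eqref{eq:U} for $Q$ is
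\[
\frac{a_3}6+\frac{a_4}4+\frac{3a_5}{10}=\frac23 .
\]
Its solutions are $(a_3,a_4,a_5)=(1,2,0)$ and $(4,0,0)$.

In the first case $\cU=\{Q\}$, and $Q$ has three tangent lines of weights $3,4,4$. The left side of \eqref{eq:budget} is $\frac43$. The three lines already contribute $\frac5{12}+2\cdot\frac{11}{24}=\frac43$ to $\Theta$. So $\cV$ is empty. There is no line of weight 2 either, since it would add $\frac13$ to $\Theta$. The automorphisms of $\PP^2$ preserving $Q$ act 3-transitively on $Q$, so $D$ is equivalent to $D_U$.

In the second case the components of weight 3 other than $Q$ form a quartic $R$, and all remaining components have weight 2. We rule out each possibility for $R$.

\smallskip\noindent\underline{Case 1}: $R$ is a union of four lines. Then $\Theta\ge4\cdot\frac5{12}>\frac43$, contradicting \eqref{eq:budget}.

\smallskip\noindent\underline{Case 2}: $R$ has a component $C$ of degree 3 or 4. Then $\cU=\{Q,C\}$, and \eqref{eq:key} gives $0\le P_C\le\frac25+s_C\le\frac3{10}$. Hence $P_C=0$. If $C$ is a cubic, it meets the residual line of $R$ transversally at some point, because their intersection number is odd. This contradicts $P_C=0$. If $C$ is a quartic, then $s_C\ge-\frac25$ forces $g=0$ and $d^*=3$. By \eqref{eq:class}, $\kappa=3$ and $\nu=0$. Then \eqref{eq:U} reads $\frac32-4\cdot\frac16=\frac13$, which is false.

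\smallskip\noindent\underline{Case 3}: $R$ contains a conic $Q'$. The conics $Q$ and $Q'$ are bitangent, and so are their duals. Their only common tangents are therefore those at the two points of contact, and these lines are not in $D$ because both points are tacnodes of $D$. Every line in $D$ is tangent to $Q$, so it crosses $Q'$ transversally.

Let $t\le2$ be the number of tacnodes that $Q'$ forms with the rest of $R$. Equation \eqref{eq:U} for $Q'$ is $P_{Q'}-\frac13-\frac t6=-\frac23$. Hence $t=2$ and $P_{Q'}=0$. It follows that $D$ contains no lines, and that $R=Q'\cup Q''$ for a conic $Q''$ bitangent to $Q'$. By symmetry $P_{Q''}=0$.

Now $\Theta=6\cdot\frac5{12}$, and \eqref{eq:budget} gives $\sum_\cV\epsilon_C=4-\frac52=\frac32$. A curve $C\in\cV$ forms $3d$ tacnodes with the three conics and has no other tacnodes. By \eqref{eq:V}, $P_C=3d-2d^*$. Then \eqref{eq:flex} and \eqref{eq:class} give
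\[
\epsilon_C=d-\frac{d^*}2+\frac\kappa6=1-g+\frac23\kappa\ \in\ \tfrac13\ZZ .
\]
A sum of such numbers cannot equal $\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The divisors $D_Q$ and $D_H$ are ball quotient divisors by \cite{P2}, and $D_U$ is one by \cite[Proposition 1(iii)]{Ul}. Conversely, let $D$ be a ball quotient divisor satisfying the hypotheses. If $\cU$ is non-empty, Proposition~\ref{prop:DU} applies. If $\cU$ is empty, then so is $\cV$ by Proposition~\ref{prop:budget}. By Proposition~\ref{prop:heavy}, $D$ is then a line arrangement. Its components are smooth and pairwise normal-crossing, so it is equivalent to $D_Q$ or $D_H$ by the main theorem of \cite{P2}.
\end{proof}

The condition on tacnodes is necessary, as the next example shows.

\begin{proposition}\label{prop:smooth}
There is a ball quotient divisor consisting of three smooth conics and six lines, all of weight $2$. Its singular points are $3$ nodes, $12$ tacnodes and $12$ ordinary triple points.
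\end{proposition}

\begin{proof}
The nine lines of $D_H$ meet only in its twelve triple points, four on each line. Choose coordinates in which three of the lines are $XYZ=0$. By Lemma~\ref{lem:cover}, the lift of $D_H$ by $f_2$ is a ball quotient divisor, and the coordinate lines have weight 1 in it. One further line of $D_H$ passes through each vertex of the triangle, and it lifts to a pair of lines. The other three lines avoid the vertices and lift to smooth conics. Each vertex lifts to a node. Each of the six other triple points on the triangle lifts to two tacnodes. Each of the remaining three lifts to four triple points.
\end{proof}

\section{Infinitely many ball quotient divisors on $\PP^2$}\label{sec:infinite}

This section proves Theorem~\ref{thm:infinite}. We first verify $D_T$, then construct covers of the complete quadrilateral, and finally combine the two.

\subsection{The tricuspidal quartic with eight tangent lines}

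\begin{proposition}\label{prop:DT}
The divisor $D_T$ is a ball quotient divisor with $\delta(D_T)=3$. Six of its lines form a complete quadrilateral.
\end{proposition}

\begin{proof}
Identify $(u,v)\in\CC^2$ with the polynomial $F(T)=T^3-uT^2+vT-1$, and hence with its unordered triple of roots, whose product is 1. The first factor of \eqref{eq:DT} is the discriminant of $F$. It defines a rational quartic $\Delta$, whose affine part is parametrized bijectively by
\[
s\longmapsto\{s,s,s^{-2}\},\qquad (u,v)=(2s+s^{-2},\ s^2+2s^{-1}),\qquad s\in\CC^* .
\]
The singular points of $\Delta$ are three ordinary cusps, at $s^3=1$.

Put $\zeta=e^{2\pi i/8}$. For $a\in\ZZ/8$, let $\ell_a$ be the line $F(\zeta^a)=0$. The lines meet the line at infinity in the distinct points $(1:\zeta^a:0)$, and $\Delta$ meets it in the smooth points $(1:0:0)$ and $(0:1:0)$. So all singular points of $D_T$ are affine. The equation of $\ell_a$ restricts to $\Delta$ as
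\[
(\zeta^a-s)^2(\zeta^a-s^{-2}),
\]
which gives all intersection multiplicities with $\Delta$. If two of the three roots of $F$ are eighth roots of unity, then so is the third. The singular points are therefore as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{l|l|c|c|c|c}
roots of $F$ & local picture & type & number & branches & $|\Gamma_x|$\\\hline
$\zeta^a,\zeta^b,\zeta^c$ distinct & three lines & $D_4$ & 7 & 3 & 16\\
$\zeta^a,\zeta^a,\zeta^{-2a}$, \ $a\ne0$ & $\ell_a$ tangent to $\Delta$, $\ell_{-2a}$ transverse & $D_6$ & 7 & 3 & 32\\
$1,1,1$ & cusp with its tangent $\ell_0$ & $E_7$ & 1 & 2 & 96\\
$s,s,s^{-2}$, \ $s$ of order 16 & $\Delta$ and a transverse line & $A_1$ & 8 & 2 & 4\\
$s,s,s$, \ $s$ of order 3 & cusp & $A_2$ & 2 & 1 & 6
\end{tabular}
\end{center}

For the first row, 64 ordered triples in $\ZZ/8$ have sum 0, and 22 of them have a repeated entry. This leaves $42/6=7$ points. With weight 2, the five types are the branch curves of the reflection groups $G(4,2,2)$, $G(8,4,2)$, $G_{13}$, $(\ZZ/2)^2$ and $S_3$, whose orders are in the last column. Hence $D_T$ is an orbifold divisor.

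There are 25 singular points with 62 branches in all, and
\[
\sum_x\frac1{|\Gamma_x|}=\frac7{16}+\frac7{32}+\frac1{96}+\frac84+\frac26=3 .
\]
All nine components are rational, so
\[
c_2(D_T)=3-\frac12\,(2\cdot9-62)-(25-3)=3,\qquad \delta(D_T)=\frac{12}2-3=3 .
\]
Thus $c_1^2(D_T)=9=3c_2(D_T)$, and Theorem~\ref{thm:KNS} applies.

Three distinct lines $\ell_a,\ell_b,\ell_c$ are concurrent exactly when $a+b+c=0$. The six lines with $a\in\{0,1,3,4,5,7\}$ have the four triple points
\[
\{0,1,7\},\qquad\{0,3,5\},\qquad\{1,3,4\},\qquad\{4,5,7\}.
\]
They are the six lines joining these four points in pairs, so they form a complete quadrilateral.
\end{proof}

\begin{remark}
The divisor $D_T$ was found from a Deligne--Mostow lattice, although the proof does not use this. Compactify the torus $\{r_1r_2r_3=1\}$ of ordered roots to the del Pezzo surface of degree 6. The map to $\PP^2$ is the quotient by $S_3$. It is branched along $\Delta$, and the eight lines pull back to the curves $r_i^8=1$. The map $r_i\mapsto r_i^8$ then gives a cover of the same surface with weight 2 on the curves $r_i=1$ and weight 8 on the toric boundary. This is the orbifold of \cite{DM} with weights $(\frac14,\frac14,\frac14,\frac58,\frac58)$.
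\end{remark}

\subsection{Covers of the complete quadrilateral}

Let $B$ be a complete quadrilateral with all weights 2. All such divisors are projectively equivalent.

Identify $\PP^2$ with $\Sym^2\PP^1$. The diagonal is a conic $Q$, and its tangent lines are $L_p=\{\{p,x\}:x\in\PP^1\}$. A map $h:\PP^1\to\PP^1$ of degree $k$ induces a finite map $\Sym^2h:\PP^2\to\PP^2$ given by forms of degree $k$. Comparing it with $h\times h$ on $\PP^1\times\PP^1$ shows that its ramification curves are of two kinds:
\begin{itemize}
\item the lines $L_c$, for $c$ a critical point of $h$, with index equal to the local degree of $h$ at $c$;
\item the components of the preimage of $Q$ other than $Q$ itself, with index 2.
\end{itemize}

\begin{proposition}\label{prop:maps}
Let $k\ge1$ be even or a sum of two squares. There is a finite map $f:\PP^2\to\PP^2$, given by forms of degree $k$, all of whose ramification curves have index $2$ and lie over $B$.
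\end{proposition}

\begin{proof}
\underline{Case 1}: $k=2j$. Choose coordinates in which $B$ is
\[
XYZ(X-Y)(Y-Z)(X-Y+Z)=0 .
\]
Its lift $B'$ by $f_2$ consists of the conic $X^2-Y^2+Z^2=0$ and its four tangent lines $X=\pm Y$, $Z=\pm Y$. Identify these with $Q$ and $L_{p_1},\dots,L_{p_4}$.

Let $E$ be the elliptic curve for which $E\to E/{\pm1}=\PP^1$ is branched at $p_1,\dots,p_4$. An isogeny $E'\to E$ of degree $j$ induces a map $h:E'/{\pm1}\to E/{\pm1}$ of degree $j$. Its critical points are simple and lie over the $p_i$. So the ramification curves of $\Sym^2h$ have index 2 and lie over $B'$. None of them lies over $XYZ=0$, since $B'$ contains no coordinate line. Hence $f=f_2\circ\Sym^2h$ has the required properties.

\smallskip\noindent\underline{Case 2}: $k=|\lambda|^2$ is odd, with $\lambda\in\ZZ[i]$. Let $E=\CC/\ZZ[i]$. The quotient map $E\to E/\langle i\rangle=\PP^1$ is branched at three points $p_1,p_2,p_3$, with indices $4,4,2$. Multiplication by $\lambda$ induces a map $h$ of degree $k$. Since $k$ is odd, $\lambda$ permutes the 2-torsion points. So $h$ fixes each $p_i$ with local degree 1. The other points over $p_1,p_2,p_3$ have local degrees $4,4,2$ respectively, and there is no further ramification.

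Let $B_0$ consist of $Q$ with weight 2 and $L_{p_1},L_{p_2},L_{p_3}$ with weights $4,4,2$. Then $\Sym^2h$ is a cover of $(\PP^2,B_0)$ by itself. Choose coordinates in which the three lines are $X,Y,Z=0$ and $Q$ is $X^2+Y^2+Z^2=2(XY+YZ+ZX)$. The lift of $B_0$ by $f_2$ consists of the four lines $X\pm Y\pm Z=0$ and the lines $X=0$ and $Y=0$, all of weight 2. This is a complete quadrilateral, which we take to be $B$.

The local degrees of $h$ show that $\Sym^2h=(XG_1^2:YG_2^2:ZG_3^2)$ for some forms $G_1,G_2,G_3$. Put
\[
f=\big(X\,G_1(X^2,Y^2,Z^2):Y\,G_2(X^2,Y^2,Z^2):Z\,G_3(X^2,Y^2,Z^2)\big).
\]
This map is given by forms of degree $k$ with no common zero, and $f_2\circ f=\Sym^2h\circ f_2$. The maps $f_2$ and $\Sym^2h$ satisfy \eqref{eq:cover}, and ramification indices multiply. So $f$ is a cover of $(\PP^2,B)$ by itself, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
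By Proposition~\ref{prop:DT}, $D_T$ is a ball quotient divisor containing a complete quadrilateral $B$ of weight 2. Let $f$ be the map of Proposition~\ref{prop:maps}. The lift $D^{(k)}$ of $D_T$ by $f$ is defined, and it is a ball quotient divisor by Lemma~\ref{lem:cover}. All of its weights are 2, and $\delta(D^{(k)})=3k$ by \eqref{eq:delta}. Its degree is therefore $2(3k+3)=6k+6$. Divisors of different degrees are inequivalent, so infinitely many inequivalent ball quotient divisors occur.
\end{proof}

\end{document}
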